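\documentclass[12pt,oneside]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cnstr}[thm]{Construction}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qst}[thm]{Question}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\FF}{\mathbb F}\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}\newcommand{\fin}{\mathrm{fin}}
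\newcommand{\Db}{\mathcal D^{\mathrm b}}\newcommand{\Kinv}{\mathrm K^{\mathrm{inv}}}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Mod}{Mod}\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\map}{map}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\conn}{conn}\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\colim}{colim}

\title{Truncating invariants and the slope of a nilpotent ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Levy and Sosnilo proved that truncating invariants, such as the fiber of the cyclotomic trace, invert nilpotent extensions of $c$-categories. We remove from their theorem the finite width and the compact generation of the categories, as well as the connectivity of the ideal. The condition that replaces them concerns the slope of the ideal, the rate at which the connectivity of its powers changes. A bounded below nilpotent ideal is invisible to all truncating invariants if its slope is nonnegative. If its $m$-th power maps to zero, slope greater than $-1/m$ is enough. Both bounds are optimal, the second one for every $m$.
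\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Nilpotent invariance in algebraic K-theory is usually proved for connective ideals. The basic instance is the theorem of Dundas, Goodwillie and McCarthy \cite{DGM}: a map of connective ring spectra that is onto on $\pi_0$ with nilpotent kernel is inverted by $\Kinv=\fib(\mathrm K\to\mathrm{TC})$. Land and Tamme \cite{LT19} showed that such a map is inverted by every truncating invariant. We call a map with this property a \emph{truncating equivalence}.

These results were carried over to bounded weighted categories by Elmanto and Sosnilo \cite{ES}, and to $-1$-connective rings by Levy \cite{Lev}. A common generalization is the theorem of Levy and Sosnilo \cite[Theorem 0.1]{LS}, that nilpotent extensions of $c$-categories are truncating equivalences. Besides nilpotence it has three hypotheses: the categories are compactly generated, they have finite width, and the ideal preserves connective objects. In this paper we replace all three by a numerical condition on the ideal, and we find the exact range in which the resulting statement holds.

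Let $f:\cC\to\cD$ be a strongly continuous functor of dualizable stable categories which is \emph{$0$-affine}, that is, whose right adjoint $f^*$ is conservative. Its \emph{ideal} is the fiber $\iota:I\to\id$ of the unit $\id\to f^*f$. It has powers $\iota^k:I^k\to\id$. To measure their connectivity we choose a \emph{frame}: a strongly continuous embedding $j:\cC\to\Ind(\cB)$, where $\cB$ is a bounded heart category of possibly infinite cohomological dimension. An endofunctor $F$ of $\cC$ is \emph{$n$-connective} if $\map(e,jFj^*e')$ is $n$-connective for all $e,e'\in\cB^\heartsuit$. We say that $f$ is \emph{nilpotent} if some $\iota^m$ factors through a $1$-connective endofunctor, and we define its \emph{slope} to be
\[
\lambda(f)=\liminf_{k\to\infty}\frac{\conn(I^k)}{k}.
\]
For example, if $R$ is connective and $R\to S$ is any map of ring spectra, then $I$ is its fiber, connectivity has the usual meaning, and nilpotence says that $I^{\otimes_Rm}\to\pi_0R$ is null as a map of bimodules for some $m$.

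\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Let $f:\cC\to\cD$ be a $0$-affine functor out of a framed category, with bounded below ideal. Then $f$ is a truncating equivalence in each of the following cases:
\begin{enumerate}
\item[(a)] $f$ is nilpotent and $\lambda(f)\ge0$;
\item[(b)] $\iota^m$ is null and $\lambda(f)>-1/m$, for some $m\ge1$.
\end{enumerate}
In particular, the relative K-theory of $f$ then agrees with its relative $\mathrm{TC}$.
\end{thm}

In the setting of \cite{LS} the powers $I^k$ have a common lower bound. Part (a) allows any sublinear loss of connectivity, and part (b) allows a linear loss. Neither range can be enlarged, even when the source is a finite ring.

\begin{thm}[Theorem \ref{thm:sharp}]\label{thm:introsharp}
For every $m\ge1$ there is a map of ring spectra $R\to S$, with $R$ a finite-dimensional $\FF_2$-algebra and with bounded below fiber, such that $\iota^m$ is null, the slope is $-1/m$, and $\Kinv(R)\to\Kinv(S)$ is not an equivalence.
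\end{thm}

We give three applications of Theorem \ref{thm:intro}.
\begin{enumerate}
\item The theorem of Levy and Sosnilo holds for arbitrary pre-$c$-categories, as long as the width condition holds for the values of the ideal (Corollary \ref{cor:prec}).
\item Nilpotent extensions of exact categories that preserve higher Ext groups are truncating equivalences, whatever the cohomological dimension (Corollary \ref{cor:exact}). This covers \cite[Example 7.1]{LS}. For bimodules exact in each variable, it answers the question raised after that example about the square-zero extensions of Dotto \cite{Dot}.
\item On a dualizable category, connectivity may be measured in any nondegenerate accessible t-structure whose products and filtered colimits have finite amplitude (Corollary \ref{cor:t}). The case of amplitude zero is the setting of Levy, Liang and Sosnilo \cite{LLS}, who propose a dualizable version of $c$-categories as future work.
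\end{enumerate}

The proof in \cite{LS} lowers the width of the category step by step. Here we raise the connectivity of the ideal instead. The tool for this is the theorem of Land and Tamme on pushouts \cite{LT23}. Trading a square-zero ideal for a more connective one is also their idea \cite{LT19}. For a highly connective ideal we enlarge the category by a non-compact object of the weight heart, a device taken from \cite{LS}. The endpoint $\lambda=0$ needs a further argument, which compares $S$ with free quotients of $R$.

Sections \ref{sec:defect} and \ref{sec:rings} prove the theorem for ring spectra, and Section \ref{sec:frames} deduces it for categories. The applications are in Section \ref{sec:appl}. In Section \ref{sec:counter} we prove Theorem \ref{thm:introsharp} and show that the remaining hypotheses cannot be dropped.

\subsection*{Conventions}
\begin{enumerate}
\item Categories are $\infty$-categories, rings are $\mathbb E_1$-ring spectra, and $\Mod(R)$ consists of left modules. Weight structures, heart categories and (pre-)$c$-categories are as in \cite{LS}. The thick subcategory generated by some objects is written $\langle-\rangle$.
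\item We use one letter for an exact functor $f$ and for its extension to ind-objects, and $f^*$ for the right adjoint. A functor is \emph{strongly continuous} if it has a colimit-preserving right adjoint. Endofunctors preserve colimits.
\item Localizing invariants need not preserve filtered colimits. We extend them to dualizable categories by Efimov's theorem \cite{Efi}. A localizing invariant $E$ is \emph{truncating} if $E(A)\to E(\pi_0A)$ is an equivalence for all connective rings $A$.
\item The connectivity $\conn(M)\in\ZZ\cup\{\pm\infty\}$ of a module or bimodule is that of its underlying spectrum. For an $R$-bimodule $M$ we put $M^k=M^{\otimes_Rk}$.
\item An \emph{$R$-ring} is a ring under $R$, or equivalently an algebra in $R$-bimodules. A \emph{pointed bimodule} is a bimodule $X$ with a map $R\to X$, and $\bar X$ is the cofiber of this map.
\end{enumerate}

\section{Rings of finite defect}\label{sec:defect}

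Even if one starts from a connective ring, the proof passes through nonconnective ones. They all have the following property.

\begin{dfn}
A ring $R$ has \textbf{defect} $\le d$, where $d\ge0$, if $N\otimes_RM$ is $-d$-connective for all connective right modules $N$ and connective left modules $M$.
\end{dfn}

\begin{exm}\label{exm:loc}
Suppose that $A\to R$ is a map from a connective ring with $R\otimes_AR\simeq R$. Then $N\otimes_RM\simeq N\otimes_AM$, so $R$ has defect $0$. Such an $R$ need not be bounded below.
\end{exm}

Let $\Fr_R$ be the left adjoint of the forgetful functor from $R$-rings to pointed bimodules. The filtrations in the next lemma are the standard bar and James filtrations. They are increasing and exhaustive.

\begin{lem}\label{lem:filt}
Let $R$ be a ring.
\begin{enumerate}
\item For an $R$-ring $T$, the tensor product $N\otimes_TM$ has a natural filtration with graded pieces $\Sigma^kN\otimes_R\bar T^k\otimes_RM$, $k\ge0$.
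\item For a pointed bimodule $X$, the bimodule $\Fr_R(X)$ has a filtration that begins with $R\to X$ and has graded pieces $\bar X^k$, $k\ge0$.
\item Let $\cP$ be a class of bimodules closed under colimits, extensions and $\otimes_R$. If $T_1,T_2$ are $R$-rings with $\bar T_1,\bar T_2\in\cP$, then their coproduct $Q=T_1\amalg_RT_2$ has $\bar Q\in\cP$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), take the skeleta of the bar construction relative to $R$.

For (2), regard $R\to X=X=\cdots$ as a pointed object of $\mathbb N$-filtered bimodules and form the free algebra there. The colimit and the associated graded are monoidal colimit-preserving functors, so they commute with this construction. The associated graded of $X$ is $R\oplus\bar X$, with $\bar X$ in weight one, and the free algebra on this pointed object is the tensor algebra of $\bar X$.

For (3), the monadic resolution presents $T_i$ as a geometric realization of rings $\Fr_R(X_{i,n})$, where $X_{i,n}=\Fr_R^n(T_i)$. By (2) we have $\bar X_{i,n}\in\cP$. Hence $Q$ is a geometric realization of rings $\Fr_R(Y_n)$ with $\bar Y_n=\bar X_{1,n}\oplus\bar X_{2,n}\in\cP$. Realizations of $R$-rings are computed in bimodules, so we conclude by (2) again.
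\end{proof}

\begin{prop}\label{prop:high}
Let $T$ have defect $\le d$. Then every map $T\to T'$ with $(d+1)$-connective fiber $J$ is a truncating equivalence.
\end{prop}
\begin{proof}
Give $\Mod(T)$ the weight structure generated by $T$ (\cite{Pau}, \cite[Theorem 1.12]{LS}). Its heart consists of the connective modules $P$ such that $\map(P,-)$ preserves connectivity, and is closed under direct sums. Every connective module receives a map with $1$-connective cofiber from an object of the heart. Applying this repeatedly to the left module $J$ gives maps
\[
0=J_0\to J_1\to\cdots\to J
\]
such that $J/J_k$ is $k$-connective and $J_{k+1}/J_k\simeq\Sigma^kP_k$ with $P_k$ in the heart. Put $P=\bigoplus_kP_k$.

Write $f=T'\otimes_T-$. Let $\cX=\langle T,P\rangle\subset\Mod(T)$ and $\cX'=\langle T',fP\rangle\subset\Mod(T')$, and consider
\[
g:\cX\longrightarrow\cY=\cX'\times_{\cX'/\Perf(T')}\cX/\Perf(T).
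\]
Verdier projections are stable under pullback \cite[Appendix A.1]{CDH}, so $\cY\to\cX/\Perf(T)$ is a Verdier projection with kernel $\Perf(T')$. Thus $\cY=\langle gT,gP\rangle$, and it suffices to show that $g$ is a truncating equivalence.

For $x,y\in\cX$, the fiber of $\map(x,y)\to\map_{\cX/\Perf(T)}(x,y)$ is $\map_T(x,T)\otimes_Ty$. The corresponding fiber for $fx,fy\in\cX'$ is $\map_T(x,T')\otimes_Ty$. Taking total fibers gives
\begin{equation}\label{eq:ideal}
\fib\bigl(\map_\cX(x,y)\to\map_\cY(gx,gy)\bigr)\simeq\map_T(x,J)\otimes_Ty.
\end{equation}
For $x=y=P$ this is $1$-connective, because $\map_T(P,J)$ is $(d+1)$-connective and $P$ is connective. So $\End(P)\to\End(gP)$ is a map of connective rings that is bijective on $\pi_0$, and $\langle P\rangle\to\langle gP\rangle$ is a truncating equivalence.

It remains to prove that $\cX/\langle P\rangle\to\cY/\langle gP\rangle$ is fully faithful, since its image generates. The map $\colim_k\map_T(x,J_k)\to\map_T(x,J)$ is an equivalence for $x=T$ and $x=P$, and hence for all $x\in\cX$. So the presheaf $\map_T(-,J)$ on $\cX$ lies in $\Ind\langle P\rangle$. As $T$ generates $\Mod(T)$, the same is true of $\map_T(-,J)\otimes_Ty$ for every $y$. By \eqref{eq:ideal}, the fiber of $\id\to g^*g$ therefore takes values in $\Ind\langle P\rangle$. It follows that $g^*$ sends $\Ind\langle gP\rangle$ into $\Ind\langle P\rangle$. The adjunction thus descends to the quotients, and there its unit is invertible.
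\end{proof}

\section{Nilpotent maps of ring spectra}\label{sec:rings}

\subsection{Raising connectivity}

\begin{thm}[Land--Tamme {\cite[Theorem A and \S2.2]{LT23}}]\label{thm:LT}
Let $S_1,S_2$ be $R$-rings, and let $I_1,I_2$ be the fibers of their unit maps. There is a commutative square of $R$-rings
\[
\begin{tikzcd}
\widetilde R\ar[r]\ar[d]&S_2\ar[d]\\
S_1\ar[r]&S_1\amalg_RS_2
\end{tikzcd}
\]
that every localizing invariant sends to a pullback. As a pointed bimodule, $\widetilde R$ is $S_1\times_{S_2\otimes_RS_1}S_2$, that is, the cofiber of $I_2\otimes_RI_1\to R$.
\end{thm}

In the rest of this section, $R$ has defect $\le d$.

\begin{cnstr}\label{cnstr:P}
Let $W$ be a bounded below bimodule with $\conn(W^k)\to\infty$. For $r\ge1$, let $\cP_r$ be the class of bimodules generated under colimits and extensions by
\[
\Sigma^iW^k,\qquad i\ge0,\quad k\ge1,\quad i+k\ge r.
\]
Then
\[
\cP_{r+1}\subset\cP_r,\qquad\Sigma\cP_r\subset\cP_{r+1},\qquad\cP_r\otimes_R\cP_s\subset\cP_{r+s}.
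\]
Every $W^k$ is bounded below, since $R$ has finite defect. Hence there are integers $c_r\to\infty$ such that all objects of $\cP_r$ are $c_r$-connective.

Call an $R$-ring $T$ \textbf{admissible} (for $W$) if $\bar T\in\cP_1$. Lemma \ref{lem:filt} gives the following facts.
\begin{enumerate}
\item[(i)] Every admissible ring has defect $\le\max(d,2d-c_1)$.
\item[(ii)] If $T$ is admissible, and $M$ and $N$ are $T$-bimodules whose underlying $R$-bimodules lie in $\cP_r$ and $\cP_s$, then $M\otimes_TN\in\cP_{r+s}$.
\item[(iii)] The coproduct of two admissible rings is admissible.
\end{enumerate}
\end{cnstr}

\begin{prop}\label{prop:adm}
A map $T\to T'$ of admissible $R$-rings whose fiber lies in $\cP_1$ is a truncating equivalence.
\end{prop}
\begin{proof}
We treat all maps of admissible rings with fiber $J\in\cP_r$ at once, by descending induction on $r$. For large $r$ the claim follows from (i) and Proposition \ref{prop:high}. Assume it for $r+1$, and apply Theorem \ref{thm:LT} to $T'\leftarrow T\to T'$. We obtain a factorization $T\to\widetilde T\to T'$ and the pushout $Q=T'\amalg_TT'$.

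The fiber of $T\to\widetilde T$ is $J\otimes_TJ$, which lies in $\cP_{2r}\subset\cP_{r+1}$ by (ii). So $\widetilde T$ is admissible and $T\to\widetilde T$ is a truncating equivalence.

Next, $T'/T\simeq\Sigma J$ lies in $\cP_{r+1}$. By (ii), Lemma \ref{lem:filt}(3) applies over the base $T$ to the class of $T$-bimodules lying in $\cP_{r+1}$, and gives $Q/T\in\cP_{r+1}$. Thus $Q$ is admissible, and the fiber $Q/T'$ of the fold map $Q\to T'$ lies in $\cP_{r+1}$. The fold map is therefore a truncating equivalence, and so are its sections $T'\to Q$. By Theorem \ref{thm:LT}, so is $\widetilde T\to T'$.
\end{proof}

\begin{cor}\label{cor:adm}
Keep the notation of Construction \ref{cnstr:P}.
\begin{enumerate}
\item A map of admissible $R$-rings that has a section as a map of pointed bimodules is a truncating equivalence.
\item Let $U$ be admissible, and let $\alpha,\beta:U\to V$ be two maps to an arbitrary $R$-ring. Then $E(\alpha)\simeq E(\beta)$ for every truncating invariant $E$.
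\end{enumerate}
\end{cor}
\begin{proof}
In (1), the fiber of the map $T\to T'$ is the cofiber of the section $\bar T'\to\bar T$, so it lies in $\cP_1$. For (2), apply (1) to the fold map $U\amalg_RU\to U$. It shows that the two inclusions of $U$ induce homotopic maps on $E$. Now compose with $(\alpha,\beta)$.
\end{proof}

\subsection{The slope theorem for rings}

\begin{thm}\label{thm:rings}
Let $R$ have defect $\le d$, and let $R\to S$ be a map of rings with bounded below fiber $\iota:I\to R$. Put $\lambda=\liminf_k\conn(I^k)/k$. Then $R\to S$ is a truncating equivalence in each of the following cases:
\begin{enumerate}
\item[(a)] some power of $\iota$ factors through a $(d+1)$-connective bimodule, and $\lambda\ge0$;
\item[(b)] $\iota^m$ is null and $\lambda>-1/m$, for some $m\ge1$.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Step 1: replacing $S$ by a free ring.} Let $m\ge1$ be any integer with $\lambda>-1/m$. Every $I^l$ is bounded below, so there are constants $c$ and $0\le\mu<1/m$ with $\conn(I^l)\ge-\mu l-c$ for all $l\ge1$. Put
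\[
W=\bigoplus_{l=1}^m\Sigma I^l.
\]
Then $W^k$ is a sum of bimodules $\Sigma^kI^l$ with $1\le l\le mk$, whence
\[
\conn(W^k)\ge(1-\mu m)k-c\longrightarrow\infty.
\]
So Construction \ref{cnstr:P} applies to $W$.

Set $S_1=S$, and let $S_{l+1}$ be the ring $\widetilde R$ attached to $S_l\leftarrow R\to S$ by Theorem \ref{thm:LT}. As a pointed bimodule, $S_l$ is $\cof(\iota^l)$. For $l\le m$, the rings $S_l$ and $S_l\amalg_RS$ are therefore admissible. The composite $S_l\to\cdots\to S_1=S$ provides a retraction of $S\to S_l\amalg_RS$, so the latter map is a truncating equivalence by Corollary \ref{cor:adm}(1). By Theorem \ref{thm:LT}, so is $S_{l+1}\to S_l$.

The ring $U_m=\Fr_R(\cof(\iota^m))$ is admissible by Lemma \ref{lem:filt}(2), and the counit $U_m\to S_m$ has a section as a map of pointed bimodules. Altogether we obtain a truncating equivalence of $R$-rings
\[
\alpha:U_m\to S_m\to S.
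\]
It remains to find an $m$ as above for which $R\to U_m$ is a truncating equivalence.

\emph{Step 2: case (b).} A nullhomotopy of $\iota^m$ gives a map of $R$-rings $U_m\to R$. It is a truncating equivalence by Corollary \ref{cor:adm}(1), and hence so is its section $R\to U_m$.

\emph{Step 3: case (a).} Now Step 1 applies to every $m$. In particular $S$ is admissible, so it has defect $\le d'$ for some $d'$. Suppose that $\iota^{m_0}$ factors through a map $F_0\to R$ with $F_0$ a $(d+1)$-connective bimodule. Then $\iota^{sm_0}$ factors through $F=F_0^s\to R$, and $F$ is $(d+s)$-connective. The $S$-bimodule $F'=S\otimes_RF\otimes_RS$ is built by extensions from
\[
F,\qquad\bar S\otimes_RF,\qquad F\otimes_R\bar S,\qquad\bar S\otimes_RF\otimes_R\bar S.
\]
Since $\bar S=\Sigma I$ is bounded below, we can fix $s\ge1$ so large that $F'$ is $(d'+1)$-connective. Put $m=sm_0$ and
\[
T=\Fr_R(\cof(F\to R)),\qquad S'=\Fr_S(\cof(F'\to S)).
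\]
The fiber of $R\to T$ is filtered by the bimodules $\Sigma^{k-1}F^k$ with $k\ge1$, so it is $(d+1)$-connective. In the same way the fiber of $S\to S'$ is $(d'+1)$-connective. Both maps are truncating equivalences by Proposition \ref{prop:high}.

The composites $I^m\to R\to T$ and $F\to R\to S'$ are null, so there are maps of $R$-rings
\[
R\xrightarrow{\ \eta\ }U_m\xrightarrow{\ \beta\ }T\xrightarrow{\ \gamma\ }S'.
\]
Let $E$ be a truncating invariant. We have just seen that $E(\beta\eta)$ is invertible. By Corollary \ref{cor:adm}(2), the map $E(\gamma\beta)$ is homotopic to the one induced by $U_m\xrightarrow{\alpha}S\to S'$, so it is invertible too. Thus $E(\beta)$ has a right and a left inverse, and $E(\eta)$ is invertible.
\end{proof}

\section{Framed categories}\label{sec:frames}

\subsection{Reduction to rings}

Let $\cB$ be a bounded heart category with heart $\cE$. Let $\cE^\fin$ be the stable envelope of the additive category underlying $\cE$, so that $\Ind(\cE^\fin)$ is the category of additive presheaves of spectra on $\cE$. We use that $\cB\simeq\Db(\cE)$, and that the canonical functor $\pi:\cE^\fin\to\cB$ is the Verdier quotient by the thick subcategory $\cK$ generated by the total complexes of exact sequences; see \cite{Kle,SW} and \cite[Corollary 2.14]{LS}.

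\begin{dfn}
A \textbf{frame} on a dualizable category $\cC$ is a strongly continuous fully faithful functor $j:\cC\to\Ind(\cB)$, with $\cB$ as above. An endofunctor $F$ of $\cC$ is \textbf{$n$-connective} if $\map(e,jFj^*e')$ is $n$-connective for all $e,e'\in\cE$. The ideal, the slope and the nilpotence of a $0$-affine functor out of $\cC$ are defined as in the introduction.
\end{dfn}

\begin{lem}\label{lem:ring}
There are a ring $R$ of defect $0$ and a strongly continuous fully faithful functor $i:\Ind(\cB)\to\Mod(R)$ with the following property. If an endofunctor $F$ of $\Ind(\cB)$ is $n$-connective for the identity frame, then the $R$-bimodule $iFi^*$ is $n$-connective.
\end{lem}
\begin{proof}
Let $G=\bigoplus_{e\in\cE}e\in\Ind(\cE^\fin)$ and $\cA=\langle G\rangle$, so that $\cE^\fin\subset\cA$. Using $G$ as a generator, write $\Ind(\cA)=\Mod(A)$ and $\Ind(\cA/\cK)=\Mod(R)$. The ring $A$ is connective, so $R$ has defect $0$ by Example \ref{exm:loc}.

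We have $\map_{\cA/\cK}(x,y)=\colim\map_\cA(x',y)$, where the colimit runs over the maps $x'\to x$ with cofiber in $\cK$. If $x$ lies in $\cE^\fin$, so does each $x'$. It follows that $i:\cB=\cE^\fin/\cK\to\cA/\cK$ is fully faithful and that $i^*G=\bigoplus_e\pi e$.

Put $M=Fi^*G$. The presheaf $\pi^*M$ on $\cE$ is $n$-connective, so it lies in the closure of $\Sigma^n\cE$ under colimits. Its image $M'$ under the embedding $\Ind(\cE^\fin)\to\Ind(\cA)$ is thus an $n$-connective $A$-module. Moreover $M'$ is right orthogonal to $\cK$, and its image in $\Mod(R)$ is $iM$. So $M'$ is the underlying $A$-module of $iM=iFi^*(R)$.
\end{proof}

\begin{lem}\label{lem:push}
Let $i:\cC\to\Mod(R)$ be strongly continuous and fully faithful, and let $f:\cC\to\cD$ be $0$-affine with ideal $I$. There is a map of rings $R\to S$ with ideal $iIi^*\to ii^*\to\id$, such that $E(\cC)\to E(\cD)$ and $E(R)\to E(S)$ have equivalent fibers for every localizing invariant $E$.
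\end{lem}
\begin{proof}
Form the pushout $\cZ=\Mod(R)\amalg_\cC\cD$ of presentable categories. It is the pullback along the right adjoints, so its objects are pairs $(x,y)$ together with an equivalence $i^*x\simeq f^*y$. Both projections preserve colimits. Their left adjoints are
\[
\tilde\imath(y)=(if^*y,\ y),\qquad\tilde f(x)=(x\amalg_{ii^*x}if^*fi^*x,\ fi^*x),
\]
as one sees by computing mapping spectra. Hence $\tilde\imath$ is fully faithful and $\tilde f$ has the stated ideal. The projection $\tilde f^*$ is conservative because $f^*$ is. So $\tilde fR$ is a compact generator of $\cZ$, and $\tilde f$ is base change along a map $R\to S$. Finally, $\Mod(R)/\cC\simeq\cZ/\cD$ since $\cZ$ is a pushout. This gives the claim about $E$.
\end{proof}

\begin{thm}\label{thm:main}
Let $f:\cC\to\cD$ be a $0$-affine functor out of a framed category, with bounded below ideal. Suppose either that $f$ is nilpotent and $\lambda(f)\ge0$, or that $\iota^m$ is null and $\lambda(f)>-1/m$. Then $f$ is a truncating equivalence.
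\end{thm}
\begin{proof}
Let $i:\cC\to\Mod(R)$ be the composite of the frame with the functor of Lemma \ref{lem:ring}, and let $R\to S$ be given by Lemma \ref{lem:push}. Since $i^*i\simeq\id$, the $k$-th power of its ideal is $iI^ki^*$, which maps to $R$ through $i\iota^ki^*$. The operation $F\mapsto iFi^*$ does not lower connectivity. So $R\to S$ satisfies the hypotheses of Theorem \ref{thm:rings} with $d=0$.
\end{proof}

\subsection{Recognizing nilpotence}

In examples, nilpotence is often known only one object at a time. To use such information, put $u=\pi^*j$ and $v=j^*\pi$. These functors preserve colimits, and $vu\simeq\id_\cC$. Endofunctors of $\Ind(\cE^\fin)$ are the same as biadditive functors $\cE^{\mathrm{op}}\times\cE\to\mathrm{Sp}$. They carry the pointwise t-structure, and the composite of an $a$-connective and a $b$-connective one is $(a+b)$-connective. An endofunctor $F$ of $\cC$ is $n$-connective exactly when $uFv$ is. The bifunctors
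\[
M_k=uI^kv\simeq M_1^k
\]
form a tower, with transition maps induced by $I^k\iota$.

\begin{lem}\label{lem:nil}
Suppose that $I$ is $-n$-connective and that some transition map $M_{k+1}\to M_1$ factors through a $(2n+1)$-connective bifunctor $N$. Then $f$ is nilpotent.
\end{lem}
\begin{proof}
Applying $v(-)u$ shows that $t=I\iota^k:I^{k+1}\to I$ factors through $vNu$. Hence $\iota^{k+3}=\iota^3\circ ItI$ factors through $F=IvNuI$, and $uFv=M_1NM_1$ is $1$-connective.
\end{proof}

\begin{prop}\label{prop:obj}
Let $f:\cC\to\cD$ be a $0$-affine functor out of a framed category. Let $\cC_{\ge0}$ be a class of objects closed under suspension, put $\cC_{\ge s}=\Sigma^s\cC_{\ge0}$, and suppose that $j^*\cE\subset\cC_{\ge-c}$ for some $c$. Assume that there are $n\ge0$ and $r\ge1$ such that for all $x\in\cC_{\ge0}$:
\begin{enumerate}
\item $Ix\in\cC_{\ge0}$;
\item $\map(e,jIx)$ is $-n$-connective for all $e\in\cE$;
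\item $\iota^r_x:I^rx\to x$ factors through an object of $\cC_{\ge1}$.
\end{enumerate}
Then $f$ is a truncating equivalence.
\end{prop}
\begin{proof}
After shifting the class and enlarging $n$, we may assume that $c=0$. By (1) and (2), every $I^k$ with $k\ge1$ is $-n$-connective, so $\lambda(f)\ge0$.

If $\iota^{rs}_x$ factors through an object $z$, then $\iota^{r(s+1)}_x$ factors through $\iota^r_z$ by naturality. By (3) and induction, $\iota^{rs}_x$ therefore factors through an object of $\cC_{\ge s}$ for every $x\in\cC_{\ge0}$. Take $x=j^*e'$ and apply $I^k$. We find that $M_{k+rs}\to M_k$ is zero on $\pi_l$ for all $l<s-n$.

So each tower $(\pi_lM_k)_k$ is pro-zero. The tower $(\tau_{\le2n}M_k)_k$ is a finite extension of shifts of these, and is pro-zero as well. Hence $M_{k+1}\to M_1$ factors through $\tau_{\ge2n+1}M_1$ for large $k$. Now apply Lemma \ref{lem:nil} and Theorem \ref{thm:main}.
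\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Pre-\texorpdfstring{$c$}{c}-categories}

A functor of bounded weighted categories is a \emph{nilpotent extension} if it is weight exact, full and essentially surjective on hearts, and there is an $r$ such that any composite of $r$ morphisms of the heart killed by the functor is zero.

\begin{cor}\label{cor:prec}
Let $f:\cC\to\cD$ be a morphism of pre-$c$-categories such that $\Ind(\cC)^{\mathrm b}\to\Ind(\cD)^{\mathrm b}$ is a nilpotent extension. Suppose that there is an $n$ such that, for every $x\in\Ind(\cC)_{w\ge0}$, the object $Ix$ is a filtered colimit of objects of $\cC$ along maps that eventually kill weights $\le-n-1$. Then $f$ is a truncating equivalence. The hypothesis on $I$ is automatic if $\cC$ is a $c$-category.
\end{cor}
\begin{proof}
The weight heart generates $\Ind(\cD)$, so $f$ is $0$-affine. For large $\kappa$, the inclusion of $\cC$ in the bounded weighted category $\cB=\Ind(\cC)^{\kappa,\mathrm b}$ defines a frame on $\Ind(\cC)$, with $j^*e=e$. We verify the conditions of Proposition \ref{prop:obj} for the class $\Ind(\cC)_{w\ge0}$. For (1) and (3) we follow \cite[Proposition 4.12 and Lemma 4.18]{LS}.

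For $e$ and $x$ in the weight heart, $\map(e,Ix)$ is connective because $f$ is full on hearts. Objects of $\cC_{\le0}$ are weight bounded, so $Ix$ is weight connective. The heart generates $\Ind(\cC)_{w\ge0}$ under colimits \cite[Proposition 1.17]{LS}. This gives (1), and also the last sentence of the corollary.

If $Ix=\colim z_\alpha$ with $z_\alpha\in\cC$, then $\map(e,jIx)=\colim\map(e,z_\alpha)$. So (2) follows from the hypothesis on $I$.

For (3), choose maps $x_0\to x$ and $x_{l+1}\to Ix_l$ from objects of the weight heart, with cofibers of weight $\ge1$. The resulting map $x_r\to I^rx$ has cofiber of weight $\ge1$. Its composite with $\iota^r_x$ factors through $x_r\to\cdots\to x_0$. This is a composite of $r$ maps killed by $f$, so it vanishes, and $\iota_x^r$ factors through the cofiber.
\end{proof}

\subsection{Exact categories}

\begin{cor}\label{cor:exact}
Let $f:\cE\to\cF$ be an essentially surjective exact functor of small exact categories. Suppose that it is bijective on $\mathrm{Ext}^l$ for all $l\ge1$, and full with nilpotent kernel ideal on homotopy categories. Then $\Db(\cE)\to\Db(\cF)$ is a truncating equivalence.
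\end{cor}
\begin{proof}
Use the identity frame on $\Ind(\Db(\cE))$. Its heart consists of retracts of objects of $\cE$. The hypotheses say that $M_1$ is connective. Hence every $M_k$ is connective, and $\lambda(f)\ge0$. The groups $\pi_0M_{r+1}$ are generated by the composites $I^r(a_r)\circ\cdots\circ I(a_1)\circ a_0$, where $a_l:e_l\to Ie_{l+1}$ and the $e_l$ lie in $\cE$. The image of such a composite in $\pi_0M_1$ is
\[
I(\iota a_r\circ\cdots\circ\iota a_1)\circ a_0.
\]
Each $\iota a_l$ is killed by $f$, so this image is zero once the $r$-th power of the kernel ideal vanishes. Then $M_{r+1}\to M_1$ factors through $\tau_{\ge1}M_1$. Apply Lemma \ref{lem:nil} with $n=0$, and then Theorem \ref{thm:main}.
\end{proof}

\begin{exm}
Let $\cE$ be an ordinary exact category, and let $M:\cE^{\mathrm{op}}\times\cE\to\mathrm{Ab}$ be exact in each variable. The split square-zero extension $\cE\ltimes M$ (cf.\ \cite{Dot}) has the objects of $\cE$ and the morphism groups $\mathrm{Hom}(x,y)\oplus M(x,y)$. Its exact sequences are, up to isomorphism, the images of those of $\cE$ under the section $s$.

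On $\Ind(\cE^\fin)$ we have $s^*s=\id\oplus M$. Exactness means that the endofunctor $M$ kills $\cK$ and takes values in the right orthogonal of $\cK$. So $s$ sends $\cK$-local objects to $s\cK$-local objects, and for $x,y\in\cE$ we get
\[
\map_{\Db(\cE\ltimes M)}(sx,sy)\simeq\map(x,s^*s\pi^*\pi y)\simeq\map_{\Db(\cE)}(x,y)\oplus M(x,y).
\]
By Corollary \ref{cor:exact}, the projection $\Db(\cE\ltimes M)\to\Db(\cE)$ is a truncating equivalence. One may take for $\cE$ the finite-dimensional representations of any group over a field $k$, with $M=\mathrm{Hom}_k$. For $C_p$ and $k=\FF_p$ this is the map $\FF_p^{hC_p}\oplus\FF_p\to\FF_p^{hC_p}$ of \cite[Example 7.1]{LS}.
\end{exm}

\subsection{Dualizable categories with a t-structure}

Let $\cC$ be dualizable, with an accessible t-structure such that $\bigcap_n\cC_{\ge n}=0=\bigcap_n\cC_{\le n}$. Assume that there are $a,b\ge0$ such that products of objects of $\cC_{\ge0}$ lie in $\cC_{\ge-a}$, and filtered colimits of objects of $\cC_{\le0}$ lie in $\cC_{\le b}$. The use of pro-objects in the next proof is modeled on \cite[Appendix B]{LS}.

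\begin{prop}\label{prop:t}
There is a frame $j:\cC\to\Ind(\cB)$ such that $j^*\cB^\heartsuit\subset\cC_{\ge-2a-1}$, and such that $\map(e,jx)$ is $-b$-connective for all $e\in\cB^\heartsuit$ and $x\in\cC_{\ge0}$.
\end{prop}
\begin{proof}
Choose an uncountable regular $\kappa$ such that the t-structure restricts to $\cC^\kappa$. By dualizability, $\colim:\Ind(\cC^\kappa)\to\cC$ has a fully faithful left adjoint $\hat y$. The hypothesis on filtered colimits gives, by adjunction, $\hat y(\cC_{\ge0})\subset\Ind(\cC^\kappa_{\ge-b})$.

By the dual of \cite[Theorem 1.12]{LS}, the category $\Pro(\cC^\kappa)$ has a weight structure whose connective part is cogenerated by $\cC^\kappa_{\ge0}$. By the small object argument, each weight connective object is a retract of the limit of a tower $\cdots\to p_1\to p_0=0$ whose fibers are products of objects of $\cC^\kappa_{\ge0}$. Therefore $\lim:\Pro(\cC^\kappa)\to\cC$ sends weight connective objects into $\cC_{\ge-2a-1}$.

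Choose a small stable subcategory $\cY\subset\Pro(\cC^\kappa)$ that contains $\cC^\kappa$ and to which the weight structure restricts, and put $\cB=\cY^{\mathrm b}$. The composite $j:\cC\to\Ind(\cC^\kappa)\to\Ind(\cY)$ is strongly continuous and fully faithful, and $j^*p=\lim p$ for $p\in\cY$. Both estimates follow. It remains to see that $j$ lands in $\Ind(\cB)$.

Let $L$ be the colimit-preserving localization of $\Ind(\cY)$ with kernel $\Ind(\cB)$. For $y\in\cC^\kappa_{\ge-b}$, choose compatible weight truncations. The objects $w_{<k}y$ lie in $\cB$, and $\colim_kw_{\ge k}y$ is right orthogonal to $\cB$. So this colimit is $Ly$, and $j^*Ly\in\bigcap_n\cC_{\ge n}=0$. Passing to filtered colimits gives $j^*Ljx=0$ for $x\in\cC_{\ge0}$. Hence $jx\to Ljx$ is null, and $jx\in\Ind(\cB)$. Finally, $\cC_{\ge0}$ generates $\cC$ as a localizing subcategory because $\bigcap_n\cC_{\le n}=0$.
\end{proof}

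\begin{cor}\label{cor:t}
For such a category $\cC$, Theorem \ref{thm:main} holds with ``$F$ is $n$-connective'' understood as $F(\cC_{\ge0})\subset\cC_{\ge n}$. Moreover, a $0$-affine functor out of $\cC$ is a truncating equivalence if $I$ is right t-exact and, for some $r$, the map $\pi_0(I^rx)\to\pi_0x$ is zero for all $x\in\cC_{\ge0}$.
\end{cor}
\begin{proof}
If $F(\cC_{\ge0})\subset\cC_{\ge n}$, then $F$ is $(n-2a-b-1)$-connective in the frame of Proposition \ref{prop:t}. So the slope does not drop on passing to the frame. Nilpotence is preserved as well, since $\iota^{ms}$ factors through $F^s$ when $\iota^m$ factors through $F$. The second assertion follows from Proposition \ref{prop:obj}.
\end{proof}

\section{Counterexamples}\label{sec:counter}

\subsection{The bounds on the slope}

The following example is suggested by graded matrix factorizations of $y^2+x^my$, whose derivative in $y$ is $x^m$ in characteristic two.

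\begin{thm}\label{thm:sharp}
Let $m\ge1$. There are a finite-dimensional $\FF_2$-algebra $R$ and a map of rings $R\to S$ with bounded below fiber such that $\iota^m$ is null, the slope is $-1/m$, and
\[
E(R)\simeq E(\FF_2)^{\oplus(m+1)},\qquad E(S)\simeq E(\FF_2)^{\oplus m}
\]
for every localizing invariant $E$. In particular, $\Kinv(R)\not\simeq\Kinv(S)$.
\end{thm}
\begin{proof}
Consider the commutative dg algebra
\[
\Lambda=\FF_2[x,h^{\pm1}],\qquad\partial x=0,\quad\partial h=x^m,
\]
where $x$ has degree $0$ and $h$ has degree $1$. Give it a second grading, in which $x$ has weight $1$ and $h$ has weight $m$. Since $\partial(h^{2n})=0$ and $\partial(h^{2n+1})=x^mh^{2n}$, we have
\[
H_*\Lambda=\FF_2[x,h^{\pm2}]/(x^m).
\]
Let $\cC$ be the derived category of weight-graded dg $\Lambda$-modules. It is compactly generated by the twists $\Lambda(i)$, and $\pi_*\map(\Lambda(i),\Lambda(l))$ is the weight $l-i$ part of $H_*\Lambda$. Let $\cD$ be the corresponding category for $\Lambda/x=\FF_2[h^{\pm1}]$. As $h$ is now an invertible cycle of weight $m$, we have $\cD\simeq\Mod(\FF_2)^m$. Base change $f:\cC\to\cD$ is $0$-affine. Its ideal is the twist by $-1$, and $\iota$ is multiplication by $x$.

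Put $G=\Lambda(0)\oplus\cdots\oplus\Lambda(m)$. The category $\langle G\rangle$ contains the cofibers $(\Lambda/x)(i)$ for $1\le i\le m$. By periodicity it contains them for all $i$, and so it contains every $\Lambda(i)$. Using the generators $G$ and $fG$, we can therefore write $f$ as base change along a map of rings $R\to S$.

For $|w|\le m$, the weight $w$ part of $H_*\Lambda$ is $\FF_2$ in degree zero if $0\le w<m$, and vanishes otherwise. Hence $R$ is discrete and finite-dimensional, and $\Lambda(0),\dots,\Lambda(m)$ is a full exceptional collection. This gives the formula for $E(R)$. The formula for $E(S)$ follows from the description of $\cD$.

The spectrum underlying $I^k$ is $\map(G,G(-k))$. It is nonzero and has finitely many nonzero homotopy groups. Multiplication by $h^2$ gives $G(-2m)\simeq\Sigma^{-2}G$. Thus $\conn(I^{k+2m})=\conn(I^k)-2$, and the slope is $-1/m$.

The transformation $\iota^m$ is induced by the map of dg bimodules $x^m:\Lambda(-m)\to\Lambda$. Multiplication by $h$ is a bimodule map of degree one, and $\partial(hz)+h\,\partial z=x^mz$ for all $z\in\Lambda$. So $\iota^m$ is null.

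Finally, $\mathrm{TC}(\FF_2)$ has no homotopy in positive degrees, so $\pi_3\Kinv(\FF_2)=\mathrm K_3(\FF_2)=\ZZ/3$. The groups $\pi_3\Kinv(R)$ and $\pi_3\Kinv(S)$ thus have different orders.
\end{proof}

These maps are nilpotent and their slopes tend to zero. So they also show that no negative bound can replace $0$ in Theorem \ref{thm:intro}(a).

\subsection{The other hypotheses}

Nilpotence is needed, since $\ZZ\to0$ has slope zero. The next two examples deal with the remaining assumptions.

\begin{exm}
The ideal has to be bounded below. Let $M$ be the Brown--Comenetz dual of the sphere, which is not bounded below and satisfies $M\otimes M=0$ \cite[\S7]{HP}. For the map $\mathbb S\to\mathbb S\oplus M$ to the trivial square-zero extension, $\iota$ is null and $I^2=0$. The image of $\mathrm{THH}$ in the Verdier quotient of spectra by bounded below spectra vanishes on connective rings, so it is a truncating invariant. It does not vanish on the commutative ring $\mathbb S\oplus M$, which is a retract of its own $\mathrm{THH}$.
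\end{exm}

\begin{exm}
Theorem \ref{thm:rings} fails without finite defect. In particular, a frame cannot be replaced by an arbitrary compact generator. Let $R=\QQ^{S^2}[t]$ with $|t|=2$, and let $S=\QQ^{S^2}$. Then $I^k\simeq\Sigma^{2k}R$ is $(2k-2)$-connective, but $\Kinv(R)\to\Kinv(S)$ is not an equivalence by \cite[Theorem 7.11]{LS}.
\end{exm}

The conditions of Theorem \ref{thm:intro} are optimal as general bounds. They are not necessary for an individual functor to be a truncating equivalence. Also, the nullhomotopy in Theorem \ref{thm:sharp} uses characteristic two, and we leave the following open.

\begin{qst}
For $m\ge2$, can the bound $-1/m$ in Theorem \ref{thm:intro}(b) be lowered for $\QQ$-linear categories?
\end{qst}

\end{document}
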